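# Subset Feedback Edge Set below Factor Two via Subtree-Valued Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *subset feedback edge set problem* asks for a minimum-weight edge set of an undirected graph that meets every cycle through a special edge or vertex. It generalizes the multiway cut problem. Even, Naor, Schieber, and Zosin (2000) gave a 2-approximation algorithm, and no smaller ratio has been known.

We give a deterministic polynomial-time algorithm with ratio $2-\varepsilon$ for an absolute constant $\varepsilon>0$. A greedy algorithm that pays for each cut separately has ratio 2. We show that when this bound is nearly tight, many pairs of adjacent components of an optimal solution are compatible with a small random sample of cut requirements. A linear program that assigns a subtree of a star to each vertex then finds cuts that share edges. The use of subtrees as potentials resembles that in the work of Hirai and Ikeda on the terminal backup problem.

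## 1 Introduction

Many basic cut problems ask for a cheapest way to destroy a given family of paths or cycles. For several of them, a union of minimum cuts is within factor 2 of the optimum, because each edge of an optimal solution lies on the boundary of two components. Whether this factor can be beaten depends on the problem. It can for multiway cut [2], whereas for minimum $k$-cut it cannot under the Small Set Expansion Hypothesis [14]. This paper answers the question for subset feedback sets.

The problem is formulated as follows. Let $(V,E)$ be an undirected multigraph with weights $w:E\to\mathbb{Q}_+$. Let $M$ be a further set of *special edges*, which form a forest on $V$ and cannot be deleted. A set $F\subseteq E$ is *feasible* if no cycle of $(V,(E\setminus F)\cup M)$ contains a special edge. The *subset feedback edge set problem (SFES)* asks for a feasible set of minimum weight, and we denote this weight by $\mathrm{opt}$. The usual versions, with deletable special edges or with special vertices, reduce to this one (Section 2.2). Multiway cut is the case in which $M$ joins one new vertex to all terminals.

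Even, Naor, Schieber, and Zosin [7] gave a 2-approximation algorithm for SFES. Chekuri and Madan [5] introduced a labeling relaxation with constant integrality gap, which did not improve this ratio. Meanwhile the ratio for multiway cut has dropped from 2 [6] to $3/2$ [2] and then to $1.2787$ [1]. In multiway cut the terminals to be separated are given. In SFES the algorithm must also decide what to separate, and to our knowledge it has remained open whether any ratio below 2 is possible. Our main result shows that it is.

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm for SFES that returns a feasible set of weight at most $(2-2^{-89})\,\mathrm{opt}$.*

The constant is very small and has not been optimized. The theorem shows that 2 is not the approximation threshold of SFES, but it does not determine that threshold.

The proof starts from a refinement of the factor-2 bound. For $\lambda>0$, a *$\lambda$-class* is a maximal set of vertices with pairwise edge-connectivity at least $\lambda$ in the weighted graph $(V,E)$. Let $\rho(\lambda)$ be the dimension of the cycle space of $(V,M)$ after each $\lambda$-class is contracted to a vertex, and put
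$$g:=\int_0^\infty \rho(\lambda)\,d\lambda .$$
A greedy algorithm finds a feasible set of weight at most $g$ (Section 2.3).

**Theorem 1.2.** *Let $F$ be feasible, and let $s(\lambda)$ be the number of $\lambda$-classes that meet more than one component of $(V,E\setminus F)$. Then*
$$g+\int_0^\infty s(\lambda)\,d\lambda\le 2w(F).$$

So if $g$ is close to $2\,\mathrm{opt}$, an optimal solution cuts few classes, and must cut them into many parts. This lets us guess, with constant probability, vertices inside and outside a typical component. We then have to find cuts that respect these guesses and overlap substantially.

For this step we use potentials resembling those of Hirai and Ikeda [11]. To handle commodities with separate capacities, they assign to each vertex a *subtree* of a star that has one ray per commodity, and they read the cuts off the points of the star. We use one ray per guess. Charging an edge by the differences between the subtrees of its ends gives a linear program that rewards shared edges and is easy to round.

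Section 2 fixes notation and describes the greedy algorithm. Section 3 presents our algorithm and proves Theorem 1.1, assuming Theorem 1.2 and one proposition. Section 4 proves these two statements by analyzing an optimal solution.

**Related work.** Our greedy algorithm is a Gomory–Hu version of the known 2-approximation [7], in the manner of the $k$-cut algorithm of Saran and Vazirani [15]. Buying a partial solution that costs less than it saves for a simpler algorithm goes back to Zelikovsky [16]. Gupta, Lee, and Li [10] exploited the near-tightness of a factor-2 bound in their parameterized algorithm for $k$-cut. In our rounding, a vertex goes to the first threshold set that contains it, as in Călinescu, Karloff, and Rabani [2]. Unlike their labels and those of [5], our coordinates are not required to sum to one.

SFES inherits the hardness of multiway cut. Under the Unique Games Conjecture, this rules out ratios below $1.2325$ [3, 13]. The vertex-deletion version of SFES contains vertex cover, so no analogue of Theorem 1.1 is expected for it. See [8] for an 8-approximation of that version and [4] for related relaxations.

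## 2 Preliminaries

### 2.1 Notation

For $A\subseteq V$, let $\delta(A)$ be the set of edges of $E$ with exactly one end in $A$, and let $d(A):=w(\delta(A))$. Special edges are not counted. The function $d$ is submodular. We say that $A$ *splits* $B$ if both $B\cap A$ and $B\setminus A$ are nonempty.

For distinct $u,v\in V$, let $\kappa(u,v)$ be the minimum of $d(A)$ over the sets $A$ that split $\{u,v\}$. The $\lambda$-classes are the equivalence classes of the relation "$u=v$ or $\kappa(u,v)\ge\lambda$". They become finer as $\lambda$ grows. A set that splits a $\lambda$-class has $d(A)\ge\lambda$.

We use the theorem of Gomory and Hu [9]: one can compute in polynomial time a tree on $V$ such that each tree edge $uv$ has weight $\kappa(u,v)=d(R)$, where $R$ is one side of the tree edge. We call these sets $R$ the *tree cuts*. The $\lambda$-classes are the components left by deleting the tree edges of weight less than $\lambda$.

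### 2.2 Reduction

Suppose that special edges have weights and may be deleted. Replace each special edge $uv$ by a new vertex $x$, an ordinary edge $ux$ of the same weight, and an undeletable special edge $xv$. Feasible sets and their weights are preserved, and the new special edges form a forest. If special vertices are given instead, first declare all edges incident with them special.

### 2.3 Cut Vectors and Greedy Completion

For $A\subseteq V$, let $\partial A\in\mathbb{F}_2^M$ be the indicator vector of the special edges with exactly one end in $A$. Then $\partial(A\triangle B)=\partial A+\partial B$. The *pieces* of $F\subseteq E$ are the vertex sets of the components of $(V,E\setminus F)$.

**Lemma 2.1.** *A set $F$ is feasible if and only if the vectors $\partial C$ of its pieces span $\mathbb{F}_2^M$. In particular, if the vectors $\partial A$ $(A\in\mathcal A)$ span $\mathbb{F}_2^M$, then $\bigcup_{A\in\mathcal A}\delta(A)$ is feasible.*

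*Proof.* The set $F$ is feasible exactly when $M$ is a forest after the pieces are contracted. A multigraph is a forest exactly when its cut space is the whole edge space. For the second claim, each $A\in\mathcal A$ is a union of pieces. ∎

Define
$$W(\lambda):=\{\partial U: U\text{ is a union of }\lambda\text{-classes}\}.$$
This subspace grows with $\lambda$ and has codimension $\rho(\lambda)$. It contains $\partial A$ whenever $d(A)<\lambda$, and it is spanned by the vectors of the tree cuts of weight less than $\lambda$. Since $M$ is a forest, $\rho(\lambda)=0$ for large $\lambda$. For a family $\mathcal A$ of vertex sets, let $\operatorname{rk}_\lambda(\mathcal A)$ be the rank of its vectors modulo $W(\lambda)$.

The procedure $\mathrm{Complete}(\mathcal A)$ scans the tree cuts in order of increasing weight. It adds a cut to the family whenever its vector is outside the current span. It returns the union of $\delta(A)$ over the final family.

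**Lemma 2.2.** *$\mathrm{Complete}(\mathcal A)$ returns a feasible set of weight at most*
$$w\Big(\bigcup_{A\in\mathcal A}\delta(A)\Big)+g-\int_0^\infty \operatorname{rk}_\lambda(\mathcal A)\,d\lambda .$$

*Proof.* Feasibility follows from Lemma 2.1. After the cuts of weight less than $\lambda$ are scanned, the span has codimension $\rho(\lambda)-\operatorname{rk}_\lambda(\mathcal A)$. So exactly this many added cuts have weight at least $\lambda$. Integrate over $\lambda$. ∎

### 2.4 The Space of Subtrees in a Star

Glue $k$ segments of length one at a common endpoint to obtain a star. As in [11], a subtree containing the center is identified with a vector in $[0,1]^k$, whose $i$th entry is its length on the $i$th ray.

A *potential* $p$ assigns such a subtree $p(v)=(p_1(v),\dots,p_k(v))$ to each $v\in V$. The point at distance $\theta$ on ray $i$ defines the set
$$A_i(\theta):=\{v\in V: p_i(v)>\theta\}.$$
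For an edge $e=uv$, let
$$P_e:=\sum_i (p_i(u)-p_i(v))^+,\qquad Q_e:=\sum_i (p_i(v)-p_i(u))^+ .$$
These are the lengths of $p(u)\setminus p(v)$ and $p(v)\setminus p(u)$. We have
$$\sum_{e\in E}w(e)(P_e+Q_e)=\sum_i\int_0^1 d(A_i(\theta))\,d\theta. \tag{1}$$

## 3 Algorithm

The algorithm looks for a family $\mathcal A$ that costs less than it saves in Lemma 2.2. Section 3.1 organizes the vertices by connectivity, and Section 3.2 specifies which sets may be used. Section 3.3 chooses the sets by means of a potential. Section 3.4 gives the full algorithm. Throughout,
$$\eta:=2^{-42},\qquad \gamma:=1+\eta,\qquad D:=2^{42},\qquad \tau:=2^{-20}.$$

### 3.1 Levels

Fix a *shift* $\varphi\in[1,\gamma)$, and put $\lambda_j:=\varphi\gamma^j$ for $j\in\mathbb Z$. At *level* $j$, a *class* is a $\lambda_j$-class and an *atom* is a $\lambda_{j+1}$-class. Each class is a union of atoms.

We divide the classes of level $j$ into *large* and *small* ones. Given such a division, contract each atom and each small class in $(V,M)$. The connected components of the result, viewed as subsets of $V$, are the *blocks*. A block $K$ has $\partial K=0$, and it consists of small classes and of atoms of large classes. Hence
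$$\sum\{\partial a: a\subseteq K\text{ is an atom of a large class}\}\in W(\lambda_j). \tag{2}$$
An atom of a large class is *live* if its block contains another atom of a large class. If an atom $a$ of a large class is not live, then (2) gives $\partial a\in W(\lambda_j)$.

Start with all classes large. As long as some large class has fewer than $D$ live atoms, declare it small and recompute the blocks. Unless stated otherwise, the terms above refer to the final division. Let $b_j$ be the number of large classes and $\ell_j$ the number of live atoms. Then
$$b_j\le \ell_j/D. \tag{3}$$
If level $j$ has a large class, then level $j+1$ has more classes than level $j$. So fewer than $|V|$ levels have a large class.

**Lemma 3.1.** *Let $A_1,\dots,A_t$ be unions of atoms of level $j$ that split no small class. Suppose that for each $i$ there are live atoms $a_i,a_i'$ in a common block such that*

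- *$a_i\subseteq A_i$ and $a_i'\cap A_i=\emptyset$, and*
- *$a_i$ and $a_i'$ are disjoint from $A_1,\dots,A_{i-1}$.*

*Then $\operatorname{rk}_{\lambda_j}(\{A_1,\dots,A_t\})\ge t-b_j$.*

*Proof.* Consider the pairs $(I,U)$, where $I\subseteq\{1,\dots,t\}$, $U$ is a union of classes, and $\sum_{i\in I}\partial A_i=\partial U$. They form a vector space under symmetric difference. Map $(I,U)$ linearly to the set of large classes contained in $U$. It suffices to show that every pair in the kernel has $I=\emptyset$, since the space of dependencies $I$ then has dimension at most $b_j$.

Suppose that $U$ contains no large class and $I\neq\emptyset$. Let $X$ be the symmetric difference of $U$ and the sets $A_i$ $(i\in I)$. Then $X$ is a union of atoms, splits no small class, and has $\partial X=0$. So $X$ is a union of blocks. But for the largest $i\in I$, the set $X$ contains $a_i$ and misses $a_i'$, a contradiction. ∎

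**Lemma 3.2.** $\sum_j\lambda_j\ell_j\le 3g$.

*Proof.* In each block that has live atoms, set one of them aside. Apply Lemma 3.1 to the remaining live atoms, each taken as a set $A_i$, with $a_i'$ the atom set aside in its block. There are at least $\ell_j/2$ such sets, and their vectors lie in $W(\lambda_{j+1})$. By (3),
$$r_j:=\rho(\lambda_j)-\rho(\lambda_{j+1})\ge \ell_j/2-b_j\ge \ell_j/3 .$$
Since $\rho(\lambda)\ge\sum_{j:\lambda_j\ge\lambda}r_j$, integration gives $g\ge\sum_j\lambda_jr_j$. ∎

### 3.2 Seeds and Valid Sets

Fix a vertex in each large class, called its *root*. Arrange the live atoms of each block in a cyclic order, and let $a^+$ denote the successor of $a$. Note that $a^+\ne a$.

A *seed* is a pair $(j,a)$, where $a$ is a live atom of level $j$. Suppose that a list of distinct seeds $(j_1,a_1),\dots,(j_k,a_k)$ with $j_1\le\dots\le j_k$ is given. The *prize* of seed $i$ is $\pi_i:=\gamma^{j_i}\le\lambda_{j_i}$. Its *forbidden set* $\Phi_i$ is the union of

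- the atom $a_i^+$,
- the atoms $a_m$ and $a_m^+$ for all $m>i$ with $j_m=j_i$, and
- the roots of all large classes of levels at least $j_i$.

A set $A$ is *valid* for seed $i$ if it is a union of atoms of level $j_i$, splits no small class of that level, contains $a_i$, and misses $\Phi_i$. A seed need not have any valid set.

A valid set splits the class containing $a_i$, because it misses the root of that class. Hence
$$d(A)\ge\pi_i\quad\text{for every set $A$ valid for seed $i$.} \tag{4}$$

**Lemma 3.3.** *Let $I\subseteq\{1,\dots,k\}$, and let $A_i$ be valid for seed $i$ for each $i\in I$. Put*
$$A_i':=A_i\setminus\bigcup_{m\in I,\ m<i}A_m,\qquad F_0:=\bigcup_{i\in I}\delta(A_i').$$
*Then $\mathrm{Complete}(\{A_i':i\in I\})$ returns a feasible set of weight at most*
$$g-\Big(\sum_{i\in I}\pi_i-w(F_0)\Big)+\frac{3g}{D}.$$

*Proof.* We first check that $A_i'$ is valid for seed $i$. Let $m\in I$ with $m<i$.

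- If $j_m=j_i$, then $A_m$ is a union of atoms, splits no small class, and misses $a_i\subseteq\Phi_m$.
- If $j_m<j_i$, then $A_m$ is a union of classes of level $j_i$. It misses the root of the class containing $a_i$, and so it misses that whole class.

In both cases, removing $A_m$ preserves validity.

Let $\mathcal A_j$ consist of the sets $A_i'$ with $j_i=j$, and let $\mathcal A:=\bigcup_j\mathcal A_j$. Lemma 3.1, applied with $a_i':=a_i^+$, gives $\operatorname{rk}_{\lambda_j}(\mathcal A_j)\ge|\mathcal A_j|-b_j$.

The vectors of $\mathcal A_j$ lie in $W(\lambda_{j+1})$, so they vanish modulo $W(\lambda_{j'})$ for every $j'>j$. Therefore
$$\operatorname{rk}_\lambda(\mathcal A)\ge\sum_{j:\lambda_j\ge\lambda}\operatorname{rk}_{\lambda_j}(\mathcal A_j).$$
Integrating, and using (3) and Lemma 3.2, we obtain
$$\int_0^\infty\operatorname{rk}_\lambda(\mathcal A)\,d\lambda\ \ge\ \sum_j\gamma^j(|\mathcal A_j|-b_j)\ \ge\ \sum_{i\in I}\pi_i-\frac{3g}{D}.$$
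Now apply Lemma 2.2. ∎

### 3.3 Finding Shared Cuts

Take a star with one ray for each seed in the list. A potential $p$ is *admissible* if, for every $i$,

- $p_i$ is constant on each atom and on each small class of level $j_i$,
- $p_i$ vanishes on $\Phi_i$, and
- $p_i(v)\le z_i$ for all $v$, where $z_i$ is the value of $p_i$ on $a_i$.

Then $A_i(\theta)$ is valid for seed $i$ when $0\le\theta<z_i$, and it is empty when $\theta\ge z_i$. Define the *sharing* and the *excess* of $p$ by
$$\operatorname{sh}(p):=\sum_{e\in E}w(e)\min\{P_e,Q_e\},\qquad \operatorname{ex}(p):=\sum_i\int_0^{z_i}\big(d(A_i(\theta))-\pi_i\big)\,d\theta .$$
The integrands are nonnegative by (4). Consider the problem
$$\text{(SP)}\qquad\text{maximize}\quad \tau\operatorname{sh}(p)-(1+\tau)\operatorname{ex}(p)\quad\text{over admissible potentials } p.$$
By (1), the objective equals
$$(1+\tau)\sum_i\pi_iz_i-\sum_{e\in E}w(e)\big(P_e+Q_e+\tau\max\{P_e,Q_e\}\big).$$
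This function is concave and piecewise linear, and (SP) can be written as a linear program of polynomial size. It is feasible, since $p\equiv0$ is admissible.

**Lemma 3.4.** *Given an admissible potential with objective value $L$, we can find in polynomial time a set $I$ and valid sets $A_i$ $(i\in I)$ such that, in the notation of Lemma 3.3,*
$$\sum_{i\in I}\pi_i-w(F_0)\ge L-3\tau^2g .$$

*Proof.* Choose $\theta_1,\dots,\theta_k$ independently and uniformly from $[0,1)$. Put $A_i:=A_i(\theta_i)$ and $I:=\{i:\theta_i<z_i\}$. The expected total prize is $\sum_i\pi_iz_i$.

Fix an edge $e=uv$, and write $t_i:=|p_i(u)-p_i(v)|$ and $\mu_i:=\max\{p_i(u),p_i(v)\}$. The edge belongs to $F_0$ exactly when the first set $A_i$ that meets $\{u,v\}$ contains only one of the two ends. Thus
$$\Pr[e\in F_0]=\sum_i t_i\prod_{m<i}(1-\mu_m).$$
Let $i^*$ be the first index with $\mu_{i^*}>\tau$, or $k+1$ if there is none. Put $T_e:=\sum_{i<i^*}t_i$. A single index contributes to only one of $P_e$ and $Q_e$, so $\min\{P_e,Q_e\}\le T_e+\sum_{i>i^*}t_i$. It follows that
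$$\Pr[e\in F_0]\ \le\ P_e+Q_e-\tau\sum_{i>i^*}t_i\ \le\ P_e+Q_e-\tau\min\{P_e,Q_e\}+\tau T_e. \tag{5}$$

For $i<i^*$, both $p_i(u)$ and $p_i(v)$ are at most $\tau$. So $t_i$ is the measure of the set of $\theta\in[0,\tau)$ with $e\in\delta(A_i(\theta))$. Summing over the edges gives
$$\sum_e w(e)T_e\ \le\ \sum_i\int_0^\tau d(A_i(\theta))\,d\theta\ \le\ \tau\sum_i\pi_i+\operatorname{ex}(p)\ \le\ 3\tau g+\operatorname{ex}(p), \tag{6}$$
where the last step uses Lemma 3.2. By (1), (5), and (6),
$$\mathbb E\Big[\sum_{i\in I}\pi_i-w(F_0)\Big]\ge-\operatorname{ex}(p)+\tau\operatorname{sh}(p)-\tau\big(3\tau g+\operatorname{ex}(p)\big)=L-3\tau^2g .$$

Each $A_i$ takes at most $|V|+1$ values. The product formula above still computes the expectation after some thresholds are fixed. Hence the method of conditional expectations finds the required sets in polynomial time. ∎

### 3.4 The Full Algorithm

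The shift enters the construction only through the sequence of partitions into $\lambda_j$-classes, since the prizes do not depend on it. Each positive weight of the Gomory–Hu tree equals $\varphi\gamma^j$ for exactly one $\varphi\in[1,\gamma)$. These values divide $[1,\gamma)$ into $O(|V|)$ points and intervals, on each of which the sequence is constant. We take one representative shift from each.

For a fixed shift there are at most $|V|^2$ seeds. A *trial* makes two independent random choices:

1. It selects each seed with probability $1/64$, and the selections are 64-wise independent.
2. It lists the selected seeds by increasing level. Within the levels it uses either a fixed order or its reverse, each with probability $1/2$.

The trials can be realized on a uniform sample space of polynomial size [12]. Label the seeds by distinct elements of a field of order $2^r$, where $r\ge6$ is least with $2^r\ge|V|^2$. Take a random polynomial of degree less than 64 over this field, and select a seed when the first six bits of the value at its label are zero.

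**Algorithm Share**

0. Compute a Gomory–Hu tree, and record the output of $\mathrm{Complete}(\emptyset)$.
1. For each representative shift and each trial, solve (SP), round the solution by Lemma 3.4, and record the feasible set of Lemma 3.3.
2. Output the lightest recorded set.

The following proposition is proved in Section 4.

**Proposition 3.5.** *If $g>(2-2^{-89})\,\mathrm{opt}$, then for some shift and some trial the optimal value of (SP) is at least $(2^{-36}-6\eta)\,\mathrm{opt}$.*

*Proof of Theorem 1.1.* The algorithm solves polynomially many linear programs. The prizes have polynomial bit length because $\gamma$ is a fixed rational number. So the running time is polynomial.

If $g\le(2-2^{-89})\,\mathrm{opt}$, then Step 0 suffices by Lemma 2.2. Otherwise take the shift and trial of Proposition 3.5. By Theorem 1.2, $g\le2\,\mathrm{opt}$. By Lemmas 3.3 and 3.4, the recorded set has weight at most
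$$\big(2-2^{-36}+6\eta+6\tau^2+6/D\big)\,\mathrm{opt}=\big(2-28\cdot2^{-42}\big)\,\mathrm{opt},$$
which is at most $(2-2^{-89})\,\mathrm{opt}$. ∎

## 4 Analysis via the Pieces of an Optimal Solution

We first prove Theorem 1.2. We then show that, when $g$ is close to $2\,\mathrm{opt}$, half of the optimal weight lies between pieces of a simple form. Finally, we turn these pieces into a potential for (SP).

### 4.1 Cuts and Connectivity Classes

Let $n_\lambda(A)$ be the number of $\lambda$-classes split by $A$.

**Lemma 4.1.** *For every $A\subseteq V$, we have $\int_0^\infty n_\lambda(A)\,d\lambda\le d(A)$.*

*Proof.* For $T\subseteq V$, let $J_T(A)$ be the integral over $\lambda$ of the number of $\lambda$-classes $B$ such that $A$ splits $B\cap T$. This value depends only on $A\cap T$. We prove $J_T(A)\le d(A)$ for all $A$ by induction on $|T|$. The case $|T|\le1$ is trivial.

Let $\mu$ be the minimum of $\kappa$ over the pairs in $T$. Let $R$ split $T$ with $d(R)=\mu$, and put $T_1:=T\cap R$ and $T_2:=T\setminus R$. For $\lambda\le\mu$, the set $T$ lies in one $\lambda$-class. For $\lambda>\mu$, no $\lambda$-class meets both $T_1$ and $T_2$. There are three cases.

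- If $A$ splits neither $T_1$ nor $T_2$, then either $J_T(A)=0$, or $A$ splits $T$ and $J_T(A)=\mu\le d(A)$.
- If $A$ splits exactly one of them, say $T_1$, then $J_T(A)=J_{T_1}(A)\le d(A)$ by induction.
- If $A$ splits both, then induction and submodularity give
$$J_T(A)=J_{T_1}(A\cap R)+J_{T_2}(A\cup R)-\mu\le d(A\cap R)+d(A\cup R)-d(R)\le d(A).$$

Taking $T=V$ proves the lemma. ∎

Let $F$ be feasible, and let $\mathcal C$ be its family of pieces. A *fragment* at $\lambda$ is a set $C\cap B$, where $C\in\mathcal C$ splits the $\lambda$-class $B$. The number of fragments is
$$f(\lambda):=\sum_{C\in\mathcal C}n_\lambda(C).$$

**Lemma 4.2.** *We have $s(\lambda)\le f(\lambda)-\rho(\lambda)$. Moreover, at most $f(\lambda)-\rho(\lambda)$ fragments have their vector in $W(\lambda)$.*

*Proof.* Modulo $W(\lambda)$, the vector of a piece is the sum of the vectors of its fragments. By Lemma 2.1, the fragments therefore span $\mathbb F_2^M/W(\lambda)$, which has dimension $\rho(\lambda)$. This gives the second claim.

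The vectors of the fragments in one class sum to zero in this quotient. So the fragments still span after we discard one from each of the $s(\lambda)$ classes that are split. This gives the first claim. ∎

*Proof of Theorem 1.2.* By Lemmas 4.2 and 4.1,
$$g+\int_0^\infty s(\lambda)\,d\lambda\le\int_0^\infty f(\lambda)\,d\lambda\le\sum_{C\in\mathcal C}d(C)\le2w(F).\qquad∎$$

### 4.2 Regular Pieces

From now on let $F$ be optimal. We may assume that it consists exactly of the edges between distinct pieces, so that $\sum_C d(C)=2\,\mathrm{opt}$. Under the hypothesis of Proposition 3.5,
$$\Delta:=2\,\mathrm{opt}-g<2^{-89}\,\mathrm{opt}.$$

Let $N(\lambda)$ be the number of pieces with $d(C)\ge\lambda$. The other pieces have their vectors in $W(\lambda)$, so these $N(\lambda)$ pieces have rank $\rho(\lambda)$ modulo $W(\lambda)$. Define
$$h(\lambda):=\big(N(\lambda)-\rho(\lambda)\big)+\big(f(\lambda)-\rho(\lambda)\big).$$
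Both terms are nonnegative, and each has integral at most $\Delta$.

Substituting $\lambda=\varphi\gamma^j$ in each summand gives
$$\int_1^\gamma\sum_j\varphi\gamma^j\,h(\varphi\gamma^j)\,d\varphi\le\gamma\int_0^\infty h(\lambda)\,d\lambda\le2\gamma\Delta .$$
We may therefore fix a shift such that
$$\sum_j\lambda_jh(\lambda_j)\le2\gamma\Delta/\eta. \tag{7}$$
The algorithm examines the same levels at the representative of this shift.

Pieces with $d(C)=0$ play no role and are ignored. A piece has *index* $j$ if $\lambda_j\le d(C)<\lambda_{j+1}$. It is then a union of atoms of level $j$.

**Lemma 4.3.** *There is a family of pieces, called* regular, *with the following properties for every $j$.*

- (R1) *The vectors of the regular pieces of index $j$ are linearly independent modulo $W(\lambda_j)$.*
- (R2) *No regular piece of index $j$ splits a small class of level $j$.*
- (R3) *No regular piece of index $j$ contains the root of a large class of level at least $j$.*
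- (R4) *Each regular piece of index $j$ contains at most 16 live atoms of level $j$.*

*Moreover, the edges joining two distinct regular pieces have total weight at least $\mathrm{opt}/2$.*

*Proof.* We discard pieces to enforce each property, and bound the sum of $d(C)$ over the discarded pieces. We use $\sum_j\lambda_j\ell_j\le6\,\mathrm{opt}$, which follows from Lemma 3.2 and Theorem 1.2.

For (R1), it suffices to discard $N(\lambda_j)-\rho(\lambda_j)$ pieces of index $j$.

For (R2), let a piece $C$ of index $j$ split a small class $B$. When $B$ was declared small, it had fewer than $D$ live atoms. By (2), applied at that moment, each of its other atoms has its vector in $W(\lambda_j)$. So either $C$ contains one of those fewer than $D$ atoms, or the fragment $C\cap B$ has its vector in $W(\lambda_j)$. By Lemma 4.2, the number of such pieces is at most
$$D\,s(\lambda_j)+f(\lambda_j)-\rho(\lambda_j)\le(D+1)\big(f(\lambda_j)-\rho(\lambda_j)\big).$$
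By (7), the pieces discarded for (R1) and (R2) contribute at most
$$\sum_j\gamma\lambda_j(D+1)h(\lambda_j)\le\frac{2\gamma^2(D+1)}{\eta}\,\Delta\le3\cdot2^{84}\Delta<\frac{3}{32}\,\mathrm{opt}.$$

For (R3), a root of level $j$ lies in only one piece. If that piece has index at most $j$, then its boundary has weight less than $\gamma\lambda_j$. By (3), the contribution is at most $\sum_j\gamma\lambda_jb_j\le(6\gamma/D)\,\mathrm{opt}$.

For (R4), at most $\ell_j/16$ pieces of index $j$ are discarded. They contribute at most $(6\gamma/16)\,\mathrm{opt}$ in total.

Altogether the contribution is less than $\mathrm{opt}/2$. This bounds the weight of the edges of $F$ that are incident with a discarded piece. ∎

**Lemma 4.4.** *Let $X$ be a regular piece of index $j$, or the union of two such pieces. Then some live atom $a\subseteq X$ of level $j$ has $a^+\cap X=\emptyset$.*

*Proof.* Suppose not. The set $X$ is a union of atoms, and the successors run cyclically through the live atoms of each block. So in each block, $X$ contains either all or none of the atoms of large classes. This also holds for a block with only one such atom. By (R2), $X$ splits no small class. Hence (2) gives $\partial X\in W(\lambda_j)$, contradicting (R1). ∎

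### 4.3 A Potential with Large Sharing

In a given trial, call a regular piece of index $j$ *captured* if it is valid for some selected seed of level $j$.

**Lemma 4.5.** *Any two distinct regular pieces are both captured with probability at least $2^{-15}$.*

*Proof.* Let $C$ and $C'$ have indices $j$ and $j'$. By Lemma 4.4, choose live atoms $a\subseteq C$ and $a'\subseteq C'$ of these levels whose successors are outside $C$ and $C'$, respectively. If $j=j'$, first apply Lemma 4.4 to $C\cup C'$, and name the two pieces so that the successor of $a'$ is outside $C\cup C'$.

Say that a seed $(j,x)$ *touches* $C$ if $x\subseteq C$ or $x^+\subseteq C$. Define this likewise for $C'$ at level $j'$. By (R4), at most 64 seeds touch $C$ or $C'$. Consider the following event:

- the seeds $(j,a)$ and $(j',a')$ are selected;
- no other seed touching $C$ or $C'$ is selected;
- if $j=j'$, then $(j,a)$ precedes $(j,a')$ in the list.

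By 64-wise independence, its probability is at least
$$\frac12\cdot\frac1{64^2}\cdot\Big(\frac{63}{64}\Big)^{62}>2^{-15}.$$

On this event, $C$ misses $a^+$ and both atoms of every later seed of its level. This includes the seed $(j',a')$ when $j=j'$, by the choice of $a'$. Together with (R2) and (R3), this shows that $C$ is valid for $(j,a)$.

Likewise $C'$ is valid for $(j',a')$. The only other selected seed that can touch $C'$ is $(j,a)$, when $j=j'$, and that seed comes earlier. ∎

*Proof of Proposition 3.5.* By Lemmas 4.3 and 4.5, in some trial the edges joining two distinct captured pieces have total weight at least $2^{-16}\,\mathrm{opt}$. Fix such a trial.

For each captured piece $C$, choose a selected seed $i$ whose level is the index of $C$ and for which $C$ is valid. Let $p_i$ be the characteristic function of $C$. Distinct pieces receive distinct seeds, since the pieces are disjoint and $a_i\subseteq C$. Put $p_i\equiv0$ for all other seeds. The potential $p$ is admissible.

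An edge joining two distinct captured pieces has $P_e=Q_e=1$. Hence $\operatorname{sh}(p)\ge2^{-16}\,\mathrm{opt}$.

A piece of index $j$ satisfies $\gamma^j\le d(C)<\gamma^{j+2}$. Hence
$$\operatorname{ex}(p)\le(\gamma^2-1)\sum_Cd(C)\le5\eta\,\mathrm{opt}.$$
The objective value of $p$ in (SP) is therefore at least
$$\big(2^{-16}\tau-5(1+\tau)\eta\big)\,\mathrm{opt}\ge(2^{-36}-6\eta)\,\mathrm{opt}.\qquad∎$$
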